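# List homomorphisms and Max Cut in unit disk graphs in subexponential time

Claude

*Autonomous unpublished manuscript*

## Abstract

For a fixed graph $H$ with possible loops, LHom($H$) asks for an edge-preserving map from a given graph to $H$ that sends each vertex into its list. Kisfaludi-Bak, Okrasa, and Rzążewski related the complexity of this problem in geometric intersection graphs to the size $\mathrm{mrc}(H)$ of a largest reflexive clique of $H$. They left open the cases of unit disks and of disks. We settle both.

In unit disk graphs, LHom($H$) can be solved in time $2^{\widetilde O(n^{2/3})}$ for *every* $H$, and the exponent $2/3$ is optimal. In disk graphs, subexponential algorithms fail already for $\mathrm{mrc}(H)=2$, which is the exact threshold. Both lower bounds assume the Satisfiability Hypothesis.

We then answer another of their questions by solving Simple Max Cut in unit disk graphs in time $2^{\widetilde O(n^{6/7})}$. The same bound holds for every coloring problem with a fixed matrix of finite edge costs, including Min Bisection and Densest $k$-Subgraph.

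## 1 Introduction

A *disk graph* is the intersection graph of closed disks in the plane. It is a *unit disk graph* if all disks have the same radius. Many NP-hard problems can be solved in time $2^{O(\sqrt n)}$ in these classes [1], although the graphs may be dense. For more general objects, such as segments and curves, some problems remain subexponential and others do not [2, 13].

List homomorphisms give a systematic way to locate this boundary. Kisfaludi-Bak, Okrasa, and Rzążewski [9] found that for fat objects the relevant parameter is $\mathrm{mrc}(H)$, the largest number of pairwise adjacent vertices of $H$ that all have loops. They studied the following problem.

> **Question.** Given a family of objects, up to which value of $\mathrm{mrc}(H)$ is LHom($H$) always solvable in subexponential time in their intersection graphs?

They showed that the answer is 1 for convex fat objects and 2 for fat objects of similar size. For disks they placed it between 1 and 3. For unit disks they showed that it is at least 2, and obtained no upper bound. They also asked whether Simple Max Cut, which is NP-hard in unit disk graphs [5], has a subexponential algorithm there.

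**Separators and large cliques.** The standard tool in this area is a balanced separator made of few cliques [1]. It helps when a clique has few relevant colorings. A related trade-off between small separators and small independent sets is studied by Marin and Watrigant [10].

For LHom($H$) and Max Cut, a single clique may have exponentially many relevant colorings, so even a constant number of cliques is a difficult case. Indeed, the hard instances built from fat triangles in [9] are covered by 15 cliques. The algorithms of [9] for objects of similar size need $H$ to be special enough that this case reduces to a known polynomial-time problem, such as 2-Sat.

**The complexity assumption.** A refutation of the Exponential Time Hypothesis was recently announced [14]. We therefore use *subexponential* to mean $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon>0$. Our lower bounds use the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [16]; see also [11]. It says that 3-Sat with $N$ clauses cannot be solved in time $2^{O(N^{1-\varepsilon})}$ for any $\varepsilon>0$.

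**Our contribution.** Our first result is that for unit disks there is no threshold at all.

**Theorem 1.**

(a) *For every graph $H$, LHom($H$) can be solved in time $2^{O(n^{2/3}\log^{5/3}n)}$ in $n$-vertex unit disk graphs given with a representation.*

(b) *Assuming SH, there is a graph $H$ for which time $2^{O(n^{2/3-\varepsilon})}$ is impossible for every $\varepsilon>0$, even if a representation is given.*

Part (a) is proved in Section 3. It also covers the min cost variant, and the algorithm is quasi-polynomial if the disks lie in a region of constant diameter. Without a representation we still obtain time $2^{\widetilde O(n^{3/4})}$.

The idea is that unit disks can carry many independent bits through one place only along almost straight lines. We therefore separate the instance in the space of lines instead of the plane. The separator depends on the solution, and we find it by a binary search interleaved with branching.

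In Section 4 we prove part (b) and show that disks of different sizes behave in the opposite way.

**Theorem 2.** *Assume SH. There is a graph $H$ with $\mathrm{mrc}(H)=2$ such that LHom($H$) has no subexponential algorithm in disk graphs, even if a representation is given.*

For $\mathrm{mrc}(H)\le1$, a $2^{O(\sqrt n)}$-time algorithm is known [9]. So the answer to the Question for disks is exactly 1.

In Section 5 we turn to edge costs. Fix a symmetric $q\times q$ rational matrix $M$. An instance of Col($M$) consists of a graph $G$, costs $c:V(G)\times[q]\to\mathbb Q$, and integers $n_1,\dots,n_q$. The task is to minimize
$$\mathrm{cost}(f)=\sum_{u\in V(G)}c(u,f(u))+\sum_{uv\in E(G)}M(f(u),f(v))$$
over all $f:V(G)\to[q]$ that use each color $a$ exactly $n_a$ times. The size constraints can be dropped by trying all sizes.

**Theorem 3.** *For every $M$, Col($M$) can be solved in time $2^{\widetilde O(n^{6/7})}$ in $n$-vertex unit disk graphs given with a representation. In particular, this holds for Simple Max Cut, Max $q$-Cut, Min and Max Bisection, and Densest $k$-Subgraph.*

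Here no coloring is forbidden, so the branching of Theorem 1 is unavailable. We replace it with an exchange argument. We also show that the two algorithms have no common generalization: under SH, forbidden pairs of colors together with finite edge costs rule out subexponential time. Section 6 lists some open problems.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$, and logarithms are binary. The notation $\widetilde O$ hides polylogarithmic factors. Hidden constants may depend on $H$, on $M$, and on the constant $k$ of Section 3.

**List homomorphisms.** An instance of LHom($H$) is a simple graph $G$ with lists $L(u)\subseteq V(H)$. A solution is a map $f$ with $f(u)\in L(u)$ for every vertex $u$ and $f(u)f(v)\in E(H)$ for every edge $uv$. The vertices of $H$ are called *colors*. In the min cost variant we also minimize a sum of given costs $c(u,f(u))$.

**Unit disk graphs.** We identify vertices with points having rational coordinates. Two vertices are adjacent if their distance is at most 1. In the algorithms we assume that the points are distinct and no three are collinear. This can be arranged in polynomial time, without changing the graph, by shrinking the point set slightly and then perturbing it.

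Partition the plane into half-open squares of side $1/100$, called *cells*. Two cells, possibly equal, are *close* if some point of one is within distance 1 of some point of the other. Each cell is close to $O(1)$ cells. A close pair is *critical* if some distance between the two cells exceeds 1. All distances between the cells of a critical pair lie in $[0.97,1.03]$.

For $R\ge1$, we call $G$ *$R$-bounded* if, after a translation, its vertices lie in $[0,R]^2$. The following is the shifting technique of Hochbaum and Maass [8].

**Observation 4.** *For every integer $R\ge1$, we can find in polynomial time a set $S$ of at most $2n/R$ vertices such that every component of $G-S$ is $R$-bounded.*

*Proof.* For $0\le i<R$, let $S_i$ contain the vertices that have a coordinate whose floor is congruent to $i$ modulo $R$. No edge crosses a removed strip, so the components of $G-S_i$ are $R$-bounded. Each vertex lies in at most two of these sets, so the smallest one suffices. ∎

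## 3 Algorithm for unit disk graphs

In Sections 3.1 and 3.2, the vertices of $G$ lie in $[0,R]^2$.

### 3.1 Link systems

We describe constraints in a language that also serves the weighted problem. Fix a constant $k$. A *link system* on $G$ consists of a set $\Omega$ of *atoms*, an *owner* $\pi(x)\in V(G)$ for each atom $x$, a partition of $\Omega$ into *classes*, and a graph on $\Omega$ whose edges are called *links*. We require the following.

1. The atoms of a class have distinct owners, all in one cell. Each cell has at most $k$ classes.
2. If there is a link between classes $A$ and $B$, possibly equal, then their cells are close and the pair has one of two types:
   - *near*: $x\in A$ and $y\in B$ are linked if and only if $0<|\pi(x)-\pi(y)|\le1$;
   - *far*: $x\in A$ and $y\in B$ are linked if and only if $|\pi(x)-\pi(y)|>1$.

There are at most $kn$ atoms, and deleting atoms leaves a link system. The *owner graph* has vertex set $V(G)$ and an edge $\pi(x)\pi(y)$ for each link $xy$. Its connected components, with their atoms and links, are the *components* of the system.

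A *wedge* is a pair of distinct links $\{xy,x'y'\}$ with $\pi(x)=\pi(x')$. We allow $x=x'$. A wedge has at most four atoms. Two wedges are *independent* if no link joins an atom of one to an atom of the other. In particular, wedges sharing an atom are not independent. A family of wedges is independent if its members are pairwise independent.

The following lemma is the geometric core of the paper. Call a sequence of pairs of points $(u_i,v_i)$ a *near matching* if $|u_i-v_j|\le1$ holds exactly when $i=j$. Call it a *far matching* if $|u_i-v_j|>1$ holds exactly when $i=j$.

**Lemma 5.** *Let $(C,C')$ and $(C,C'')$ be critical pairs of cells, and let $u_i\in C$, $v_i\in C'$, $w_i\in C''$ for $i\in[p]$. Suppose that each of $(u_i,v_i)_i$ and $(u_i,w_i)_i$ is a near or a far matching. Suppose also that all $u_i$ and $v_i$ are within distance $\rho$ of a line $\ell_0$. Let $\theta_i\in[0,\pi/2]$ be the angle between the lines $u_iv_i$ and $u_iw_i$. Then, after discarding at most two indices,*
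$$\sum_i\theta_i=O(\min(\rho,1)).$$

*Proof.* Assume $p\ge3$. Put the origin at the center of $C$ and the center of $C'$ on the positive $x$-axis. Points of $C$ have $|x|\le0.01$, and points of $C'$ have $x\in[0.9,1.1]$. Every line meeting both cells has slope at most $0.03$ in absolute value.

Let $i\ne j$. In a near matching, $v_i$ is strictly closer to $u_i$ than to $u_j$. In a far matching, it is strictly farther. In both cases the perpendicular bisector of $u_iu_j$ separates $v_i$ from $v_j$. It likewise separates $w_i$ from $w_j$. By convexity it meets $C$, $C'$, and $C''$. Hence it is almost horizontal, and all points of $C''$ have $|x|\in[0.9,1.1]$. It also follows that the points $u_i$ have distinct $y$-coordinates. Number them from bottom to top.

Let $\ell_i$ be the line $u_iv_i$, let $\ell_i'$ be the line $u_iw_i$, and let $b_i$ be the bisector of $u_iu_{i+1}$. We view these lines as affine functions of $x$. For $g(x)=\alpha x+\beta$, put $\|g\|=|\alpha|+|\beta|$. Then
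$$\|g\|=\Theta\big(|g(x_1)|+|g(x_2)|\big)\quad\text{whenever }x_1,x_2\in[-2,2]\text{ and }|x_1-x_2|\ge1/3.\tag{1}$$

First, $\|\ell_p-\ell_1\|=O(\min(\rho,1))$. This is clear if $\rho>1/10$. Otherwise $\ell_0$ has slope at most 1 in absolute value. Applying (1) at the $x$-coordinates of $u_i$ and $v_i$ then gives $\|\ell_i-\ell_0\|=O(\rho)$ for every $i$.

Now consider the sequence
$$\ell_1,\ b_1,\ \ell_2,\ b_2,\ \dots,\ b_{p-1},\ \ell_p,$$
and let $g$ be any term minus the preceding one. Since $u_i$ is below $b_i$ and $u_{i+1}$ is above it, $g$ is positive somewhere in $[-0.01,0.01]$.

- If $(u_i,v_i)_i$ is a near matching, then $g$ is also positive somewhere in $[0.9,1.1]$. So it is positive at $1/3$ and $2/3$, and $\|g\|=O(g(1/3)+g(2/3))$.
- If it is a far matching, then $g$ is negative somewhere in $[0.9,1.1]$. So $g(-1)>0>g(2)$, and $\|g\|=O(g(-1)-g(2))$.

In each case the bounds telescope, giving
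$$\sum_{i<p}\big(\|b_i-\ell_i\|+\|\ell_{i+1}-b_i\|\big)=O(\|\ell_p-\ell_1\|)=O(\min(\rho,1)).\tag{2}$$

Finally, let $1<i<p$. Each of $u_i$ and $w_i$ lies above one of $b_{i-1},b_i$ and below the other. By (1), $\|\ell_i'-b_i\|=O(\|b_i-b_{i-1}\|)$. Therefore
$$\theta_i\le\|\ell_i'-\ell_i\|=O\big(\|b_i-\ell_i\|+\|\ell_i-b_{i-1}\|\big).$$
Summing over $1<i<p$ and using (2) completes the proof. ∎

### 3.2 Separating link systems

Given a real function $\Phi$ on the links, the *jump* of a wedge $\{e,e'\}$ is $|\Phi(e)-\Phi(e')|$.

**Lemma 6.** *Given a link system with $m>250k^2$ links, we can compute in polynomial time a function $\Phi$ from the links to $[0,1]$ such that:*

- *each of the values $0$ and $1$ is taken by at least $m/250$ links, and*
- *every independent family of wedges has total jump at most $K$, where $K=O(R^2)$.*

*Proof.* Represent a line $\{z:\langle\nu,z\rangle=\tau\}$, where $|\nu|=1$, by the two vectors $\pm(R\nu,\tau)\in\mathbb R^3$. Let $d(\ell,\ell')$ be the least Euclidean distance between representatives of $\ell$ and $\ell'$. This is a metric. Points of $[0,R]^2$ have norm at most $\sqrt2R$, so the Cauchy–Schwarz inequality gives two facts:

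(i) every point of $\ell\cap[0,R]^2$ is within distance $2d(\ell,\ell')$ of $\ell'$;

(ii) if $\ell$ and $\ell'$ meet in $[0,R]^2$ at angle $\theta$, then $d(\ell,\ell')\le2R\theta$.

Let $\ell(e)$ be the line through the two owners of a link $e$, and measure distances between links through their lines. Choose a link $e_0$ and the least possible $\varepsilon$ such that at least $m/250$ links are within distance $\varepsilon$ of $e_0$. At most $k^2$ links share a line, so $\varepsilon>0$.

Among the links within distance $2\varepsilon$ of $e_0$, take a maximal set with pairwise distances at least $\varepsilon$. By comparing volumes in $\mathbb R^3$, it has at most $5^3=125$ members. By the choice of $\varepsilon$, fewer than $m/250$ links are at distance less than $\varepsilon$ from any one member. So fewer than $m/2$ links are within distance $2\varepsilon$ of $e_0$. Thus the first property holds for
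$$\Phi(e)=\min\big(1,\ \max(0,\ d(\ell(e),\ell(e_0))/\varepsilon-1)\big).$$
These values are algebraic numbers of bounded degree, so all comparisons below can be made exactly.

Consider an independent family of wedges, and omit those with jump 0. Write each remaining wedge as $\{xy,x'y'\}$ with $\pi(x)=\pi(x')$ and $\Phi(xy)<\Phi(x'y')$. Group the wedges by the classes of $x,y,x',y'$. For each cell $C$ there are $O(1)$ groups with $\pi(x)\in C$, so there are $O(R^2)$ groups.

Fix a group with wedges $\{x_iy_i,x_i'y_i'\}$. Suppose the cells of $\pi(x_i)$ and $\pi(y_i)$ are not a critical pair. Then any two atoms from these two classes are linked, provided their owners differ. With three wedges in the group, independence would force $\pi(y_2)=\pi(x_1)=\pi(y_3)$. This gives $y_2=y_3$, a contradiction. So the group has at most two wedges. The same holds if the cells of $\pi(x_i')$ and $\pi(y_i')$ are not a critical pair.

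In the remaining case put $u_i=\pi(x_i)$, $v_i=\pi(y_i)$, and $w_i=\pi(y_i')$. By independence, $(u_i,v_i)_i$ and $(u_i,w_i)_i$ are near or far matchings. Since $\Phi(x_iy_i)<1$, fact (i) puts $u_i$ and $v_i$ within distance $4\varepsilon$ of $\ell(e_0)$. By Lemma 5 and (ii), the total jump of the group is at most
$$2+O\big(R\min(\varepsilon,1)/\varepsilon\big).$$

Only $O(R(1+\varepsilon))$ cells contain a point of $[0,R]^2$ within distance $4\varepsilon$ of $\ell(e_0)$. Hence the total jump of the family is
$$O(R^2)+O\big(R^2(1+\varepsilon)\min(\varepsilon,1)/\varepsilon\big)=O(R^2).\qquad∎$$

**The narrowing process.** We now search for a value of $\Phi$ at which to cut. Put $h=\lceil2\log m\rceil+2$ and $\gamma=1/(2h)$.

For a closed interval $J\subseteq[0,1]$, let $\Phi_J(e)$ be the point of $J$ nearest to $\Phi(e)$. The *$J$-jump* of a wedge is its jump with respect to $\Phi_J$. A wedge is *$J$-long* if its $J$-jump exceeds $\gamma|J|/4$. The *children* of $J$ are the two intervals that remain after removing its open middle part of length $\gamma|J|$.

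Start with $\Omega_0=\Omega$ and $J_0=[0,1]$. For $i=0,\dots,h-1$, do the following.

1. Let $\mathcal W_i$ be the family of $J_i$-long wedges of $\Omega_i$.
2. Delete some atoms, including at least one from each wedge of $\mathcal W_i$. Call the result $\Omega_{i+1}$.
3. Choose a child $J_{i+1}$ of $J_i$.

**Lemma 7.** *Let $r=32Kh=O(R^2\log n)$. There is a rule for step 3 such that, however step 2 is performed:*

(a) *no $\mathcal W_i$ contains more than $r$ pairwise independent wedges, and*

(b) *every component of $\Omega_h$ has at most $\frac{249}{250}m$ links.*

*Proof.* Let $T(\Omega',J)$ be the largest total $J$-jump of an independent family of wedges of $\Omega'$. Let $w(\Omega',J)$ be the number of wedges of $\Omega'$ with positive $J$-jump. Put
$$\Psi(\Omega',J)=T(\Omega',J)/K+w(\Omega',J)/m^2.$$
Then $\Psi(\Omega_0,J_0)\le2$, and deleting atoms does not increase $\Psi$. Our rule chooses a child $J$ minimizing $\Psi(\Omega_{i+1},J)$.

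Let $J'$ and $J''$ be the children of $J_i$. Let $W'$ and $W''$ be wedges of $\Omega_{i+1}$ with positive $J'$-jump and positive $J''$-jump, respectively. We claim that they are independent, and in particular distinct.

There are links $e'\in W'$ and $e''\in W''$ whose values under $\Phi_{J_i}$ differ by more than $\gamma|J_i|$. Suppose a link $g$ joins an atom of a link $g'\in W'$ to an atom of a link $g''\in W''$. In the sequence $e',g',g,g'',e''$, consecutive links are equal or form a wedge of $\Omega_{i+1}$. No such wedge is $J_i$-long. So the four steps change $\Phi_{J_i}$ by at most $\gamma|J_i|$ in total, a contradiction.

Enlarging an interval does not decrease jumps, so the claim gives
$$\Psi(\Omega_{i+1},J')+\Psi(\Omega_{i+1},J'')\le\Psi(\Omega_{i+1},J_i)\le\Psi(\Omega_i,J_i).$$
Hence $\Psi(\Omega_i,J_i)\le2^{1-i}$ for all $i\le h$.

We have $|J_i|=2^{-i}(1-\gamma)^i\ge2^{-i-1}$, and so $T(\Omega_i,J_i)\le4K|J_i|$. An independent family of $J_i$-long wedges therefore has at most $16K/\gamma=r$ members. This proves (a).

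At the end, $\Psi(\Omega_h,J_h)<1/m^2$, so every wedge of $\Omega_h$ has $J_h$-jump zero. Thus $\Phi_{J_h}$ is constant on the links of each component. Since $|J_h|>0$, no component has both a link with $\Phi=0$ and a link with $\Phi=1$. This proves (b). ∎

Our algorithms do not evaluate this rule. They try both children in each round, which costs a factor of $2^h=n^{O(1)}$.

### 3.3 Wrapping up the proof

For list homomorphisms we perform step 2 by branching on an atom that is linked to many wedges. This kind of branching comes from Pilipczuk, Pilipczuk, and Rzążewski [15]. A version for induced packings appears in the work of Nikabadi and Rzążewski [12].

**Lemma 8.** *LHom($H$) and its min cost variant can be solved in time $2^{O(R^2\log^5n)}$ in $R$-bounded unit disk graphs given with a representation.*

*Proof.* Create an atom $(u,a)$ with owner $u$ for each $a\in L(u)$. The class of this atom is determined by $a$ and the cell of $u$. Link $(u,a)$ and $(v,b)$ if $uv\in E(G)$ and $ab\notin E(H)$. This is a link system with $k=|V(H)|$. Solutions are exactly the sets that contain one atom of each vertex and span no link.

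We solve this selection problem recursively. If $m\le250k^2$, we try all choices for the $O(1)$ vertices incident with links and treat the other vertices separately. Otherwise we run the narrowing process.

In step 2, as long as some wedge of $\mathcal W_i$ survives, choose an atom $x$ that is linked to atoms of as many surviving wedges of $\mathcal W_i$ as possible. Branch in two ways: *reject* $x$ by deleting it, or *accept* $x$ by deleting all atoms linked to it.

Fix a solution $S$. Follow the branch that accepts $x$ exactly when $x\in S$, and that chooses children by the rule of Lemma 7. No atom of $S$ is deleted on this branch.

Take a maximal independent family among the surviving wedges of $\mathcal W_i$. By Lemma 7(a), it has at most $4r$ atoms. Every surviving wedge has an atom linked to one of them. So each acceptance destroys at least a $1/(4r)$ fraction of the surviving wedges. There are at most $m^2$ wedges, so this branch has $O(r\log n)$ acceptances per round, and $O(R^2\log^3n)$ in total.

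We abandon all branches that exceed this bound. Every branching step deletes an atom, so each branch has $O(n)$ steps. Therefore $2^{O(R^2\log^4n)}$ branches remain. For each of them that satisfies Lemma 7(b), we solve the components recursively, and we return the best result.

Every solution survives in some branch, and deleting atoms creates no new solutions. The recursion has depth $O(\log n)$, which gives the claimed time. ∎

*Proof of Theorem 1(a).* Apply Observation 4 and try all list homomorphisms of $G[S]$. For each one, update the lists of the neighbors of $S$ and apply Lemma 8 to the components of $G-S$. The time is $2^{O(n/R+R^2\log^5n)}$. Take $R=\lceil n^{1/3}/\log^{5/3}n\rceil$. ∎

With a worse exponent, the geometry is needed only in the analysis.

**Corollary 9.** *For every $H$, LHom($H$) can be solved in time $2^{\widetilde O(n^{3/4})}$ in unit disk graphs given without a representation.*

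*Proof.* The atoms and links of Lemma 8 depend only on $(G,L)$. Put $d=R=\lceil n^{1/4}\rceil$. While some atom has more than $d$ links, branch on accepting or rejecting it. This produces $n^{O(n/d)}$ systems of maximum degree at most $d$.

In an $R$-bounded part of such a system, step 2 can be performed by deleting the at most $4rd$ atoms linked to a maximal independent subfamily of $\mathcal W_i$. By Lemma 7, removing the owners of all deleted atoms, at most $4rdh$ vertices, reduces the number of links per component by a constant factor. Applying this recursively and using Observation 4, we see that the owner graph has treewidth $\widetilde O(dR^2)+2n/R=\widetilde O(n^{3/4})$.

Standard algorithms [4, Chapter 7] find a tree decomposition of asymptotically this width and solve the selection problem in the claimed time. ∎

## 4 Lower bounds

Both reductions start from the same form of 3-Sat. A *network* is a graph of maximum degree 3 in which each vertex orders its incident edges and specifies a set of allowed bit patterns on them. It is *satisfiable* if bits can be assigned to the edges so that every vertex sees an allowed pattern. We pad shorter patterns with zeros, so that all patterns lie in $\{0,1\}^3$.

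A formula with $N$ clauses gives an equivalent network of size $O(N)$. Use one vertex for each clause. For each variable, use a path with one vertex per occurrence, joined to the corresponding clause and requiring all its incident bits to be equal. Subdividing an edge with a vertex that requires equality preserves satisfiability.

### 4.1 Unit disks

*Proof of Theorem 1(b).* Place the vertices of the network at distinct points of a $g\times g$ grid, where $g=O(\sqrt N)$. Add $6g$ empty columns.

For each edge between different rows, choose an added column that is still unused in both rows. One exists, since each row is incident with at most $3g$ edges. Subdivide the edge twice, placing the new vertices where this column meets the two rows. Now every edge is horizontal or vertical, though edges may overlap or pass through vertices. Scale the grid by 10.

Put a *hub* point at each vertex. Choose distinct numbers $\delta_e\in(0,1/2)$ for the edges. For a horizontal edge $e$ from $(x,y)$ to $(x',y)$ with $x<x'$, add the *wire* of points $(i,y+\delta_e)$, for all integers $x\le i\le x'$. Treat vertical edges symmetrically.

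The *sort* of a wire point records its direction, the parity of $i$, and a *port*. The port is $j\in[3]$ if the point is the end of the wire at a vertex whose $j$-th edge is $e$. Otherwise it is 0.

The colors of $H$ are the patterns in $\{0,1\}^3$ and the pairs consisting of a sort and a bit. The list of a hub is its set of allowed patterns. The list of a wire point consists of the two colors of its sort. The graph $H$ has all loops and all edges, except between:

- two wire colors with the same direction, different parities, and different bits;
- a pattern $(b_1,b_2,b_3)$ and a wire color with port $j\ne0$ and bit different from $b_j$.

Two wire points with the same direction and different parities are adjacent exactly when they are consecutive on one wire. A point with nonzero port is adjacent to its own hub and to no other. Thus list homomorphisms correspond to satisfying assignments of the network.

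There are $n=O(N^{3/2})$ points. A $2^{O(n^{2/3-\varepsilon})}$-time algorithm would therefore contradict SH. ∎

### 4.2 Disks

We first route the network through three stacks. This is a form of the three-page subdivisions of Enomoto and Miyauchi [6], and sorting by binary digits is also used in the disk reduction of [9]. We then realize two stacks with huge disks and the third with small nested arches. Only the huge disks need reflexive colors.

*Proof of Theorem 2.*

**Routing through three stacks.** Label the edges of the network by distinct binary strings of a common length $O(\log N)$. For each vertex, push onto stack 1 a token for each incident edge.

Now sort the tokens. For each digit, starting with the least significant, move all tokens from stack 1 to stack 2 or 3 according to that digit. Then move the tokens of stack 2, followed by those of stack 3, back to stack 1. Each pass is stable, so at the end the two tokens of every edge are consecutive. Pop them in pairs.

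This gives a sequence of $O(N\log N)$ push and pop *operations*. It is divided into consecutive *blocks* of at most three operations: the initial pushes for one vertex, the pop and push of one move, or the two final pops for one edge. A block of the first kind has the allowed patterns of its vertex. The other blocks require equality.

Match every push with the next pop of the same token. Stack $j$ gives a matching $\mathcal M_j$ that is *non-crossing*: any two of its pairs span nested or disjoint intervals. The network is satisfiable if and only if the operations can be given bits so that matched operations agree and every block has an allowed pattern.

**Arches.** We place the operations, in order, at points $(x_i,0)$. For each pair of $\mathcal M_1$ we construct a *left* and a *right* disk with the following properties.

- The two disks intersect.
- The left disk contains the first point of the pair in its interior, and the right disk contains the second. Neither contains any other operation.
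- Disks of different pairs are disjoint.

The model for one pair has its points at $(\pm1,0)$ and disks of radius $1.2$ centered at $(\pm1,1)$. Both disks lie in the annulus $0.2<|z|<3$.

To place a sequence inside a given open disk centered on the axis, split it into the intervals spanned by outermost pairs and the remaining single operations. Give these parts disjoint smaller disks, in order along the axis. For an outermost pair, scale the model to fit, and place the enclosed operations recursively in the hole of its annulus.

**Terminals and hubs.** Choose a small $\delta>0$. For each operation, add a *terminal* disk of radius $\delta$ centered at $(x_i,0)$. For each block, add a *hub* disk whose diameter is the segment spanned by its points, extended by $\delta$ at both ends.

If $\delta$ is small enough, the terminals are pairwise disjoint, and so are the hubs. Moreover, each hub and each arch disk meets only its own terminals. These properties survive sufficiently small changes to the terminals.

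**Big disks.** For $e=\{a,b\}\in\mathcal M_2$, put $P_e(x)=(x-x_a)(x-x_b)$. Since $\mathcal M_2$ is non-crossing, for every other pair $e'\in\mathcal M_2$ the polynomial $P_{e'}$ has the same nonzero sign $\sigma_{e,e'}$ at $x_a$ and $x_b$. Choose $\zeta>0$ smaller than all nonzero values $|P_e(x_i)|$. Define
$$y_i=|\mathcal M_2|\,x_i^2-\sum_{e'\in\mathcal M_2}|P_{e'}(x_i)|,\qquad Q_e(x)=|\mathcal M_2|\,x^2-\zeta-\sum_{e'\ne e}\sigma_{e,e'}P_{e'}(x).$$
Then
$$Q_e(x_i)-y_i=|P_e(x_i)|-\zeta+\sum_{e'\ne e}\big(|P_{e'}(x_i)|-\sigma_{e,e'}P_{e'}(x_i)\big).$$
This is negative for $i\in e$ and positive for every other operation $i$.

Define numbers $y_i'$ from $\mathcal M_3$ in the same way. For a small $\eta>0$, adjust terminal $i$ so that its top point is $(x_i,\delta+\eta y_i)$ and its bottom point is $(x_i,-\delta-\eta y_i')$. Let $r_i$ be its new radius.

The leading coefficient of $Q_e$ is positive, so we can write $Q_e(x)=\alpha(x-\beta)^2+\kappa$ with $\alpha>0$. Add a *big* disk of radius $\varrho=1/(2\eta\alpha)$ with lowest point $(\beta,\delta+\eta\kappa)$. The squared distance between its center and the center of terminal $i$, minus $(\varrho+r_i)^2$, equals
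$$(x_i-\beta)^2+2(\varrho+r_i)\eta(\kappa-y_i)+\eta^2(\kappa-y_i)^2.$$
As $\eta\to0$, this tends to $(Q_e(x_i)-y_i)/\alpha$. So for small $\eta$ the big disk meets exactly the two terminals of $e$. Realize $\mathcal M_3$ symmetrically with big disks below the axis.

Each level of the arch construction rescales by a polynomial factor. Hence all coordinates, including $\delta$, $\zeta$, and $\eta$, can be taken rational with polynomially many bits, and the construction takes polynomial time.

**The graph $H$.** Give a terminal the sort $T_j$ if it is the $j$-th operation of its block. The colors are the patterns in $\{0,1\}^3$ and the pairs $(s,b)$, where $b$ is a bit and $s\in\{T_1,T_2,T_3,\mathrm{left},\mathrm{right},\mathrm{big}\}$. The list of a hub is the set of allowed patterns of its block. The list of any other disk consists of the two colors of its sort. The edges of $H$ are as follows.

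- The pattern $(b_1,b_2,b_3)$ is adjacent to $(T_j,b_j)$ for each $j$.
- The color $(T_j,b)$ is adjacent to $(\mathrm{left},b)$, $(\mathrm{right},b)$, and $(\mathrm{big},b)$.
- The color $(\mathrm{left},b)$ is adjacent to $(\mathrm{right},b)$.
- Every pattern and every big color is adjacent to all left, right, and big colors.

Only the two big colors have loops, so $\mathrm{mrc}(H)=2$. The first three rules enforce the block constraints and the equality of matched operations. The last rule makes all other intersections in the construction unconstrained.

Thus the instance is equivalent to the formula. It has $O(N\log N)$ disks, so a subexponential algorithm would contradict SH. ∎

## 5 Weighted generalizations

### 5.1 Finite edge costs

We use one known result, due to Chan and Har-Peled.

**Theorem 10 ([3]).** *If the incidence graph of $n_1$ points and $n_2$ halfspaces in $\mathbb R^3$ has no $K_{s,s}$ subgraph, then it has $O(s(n_1+n_2))$ edges, where the hidden constant is absolute.*

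By lifting the plane to a paraboloid, the same bound holds for points and disks, and for points and complements of disks.

Theorem 3 will follow from the next lemma, whose proof takes most of this section.

**Lemma 11.** *For every $t\in[n]$, Col($M$) can be solved in time $2^{\widetilde O((n/t)^2+tR^2)}$ in $R$-bounded unit disk graphs with at most $n$ vertices, given with a representation.*

Scale the objective so that $M$ is integral, and let $\mu\ge1$ be an integer bounding the absolute values of its entries. Put $A_{uv}=1$ if $|u-v|\le1$, including when $u=v$, and $A_{uv}=0$ otherwise. After subtracting $M(a,a)/2$ from each $c(u,a)$, we have
$$\mathrm{cost}(f)=\sum_uc(u,f(u))+\frac12\sum_{u,v}A_{uv}M(f(u),f(v)).$$

For a coloring $f$, define
$$D_{ab}(u)=c(u,b)-c(u,a)+\sum_vA_{uv}\big(M(b,f(v))-M(a,f(v))\big).$$
For another coloring $g$, put $z_u=\mathbf e_{g(u)}-\mathbf e_{f(u)}$, where $\mathbf e_a$ is the $a$-th unit vector. Expanding the quadratic form gives
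$$\mathrm{cost}(g)-\mathrm{cost}(f)=\sum_uD_{f(u)g(u)}(u)+\frac12\sum_{u,v}A_{uv}\,z_u^{\mathsf T}Mz_v.\tag{3}$$
If $\sum_{u\in C}z_u=0$ for a cell $C$, then the pairs inside $C$ contribute nothing to the last sum.

**Guessing a sketch of the solution.** We first partition the vertices into *pieces*. Each piece lies in one cell, and any two of its vertices have closed neighborhoods that differ in at most $t$ vertices.

We use the standard net construction [7]. Greedily find a set $Q$ of $O((n/t)\log n)$ vertices that meets every set $N[u]\triangle N[v]$ of size greater than $t$. Group the vertices $u$ by their cell and by $N[u]\cap Q$. The unit circles around $Q$ determine $O(|Q|^2+1)$ such intersections, and each nonempty one occurs in $O(1)$ cells. So there are $O(P)$ pieces, where
$$P=(n/t)^2\log^2n+R^2.$$

Fix an optimal coloring $f$, a cell $C$, and colors $a\ne b$. Suppose $u,v\in C$ have colors $a$ and $b$, respectively. Swapping their colors preserves the prescribed sizes. By (3), it changes the cost by $D_{ab}(u)-D_{ab}(v)$, which must be nonnegative. Hence there is a number $\lambda=\lambda_{C,a,b}$ such that, within $C$, vertices of color $a$ have $D_{ab}\ge\lambda$ and vertices of color $b$ have $D_{ab}\le\lambda$.

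For each piece $X\subseteq C$ there is a number $\xi$ such that $\widetilde D(u)=c(u,b)-c(u,a)+\xi$ is within $2\mu t$ of $D_{ab}(u)$ for all $u\in X$. Split $X$ into three parts, according to whether $\widetilde D-\lambda$ is below $-2\mu t$, above $2\mu t$, or in between. The first part has no vertex of color $a$, and the second has no vertex of color $b$.

The three parts are intervals in the order of $X$ by $c(u,b)-c(u,a)$. So the algorithm can guess the split among $O(n^2)$ options. Do this for every piece and every ordered pair of colors, and take the common refinement. There are still $O(P)$ pieces, and they now satisfy:
$$\text{if }f\text{ uses both }a\text{ and }b\text{ on a piece }X\subseteq C,\text{ then }|D_{ab}(u)-\lambda_{C,a,b}|\le4\mu t\text{ for all }u\in X.\tag{4}$$

Finally, guess the number $n_a(X)$ of vertices of each color $a$ in each piece $X$. Keep only guesses consistent with the sizes of the pieces and the prescribed totals. There are $n^{O(P)}$ guesses altogether. We call the one derived from $f$ *correct*.

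**The exchange argument.** Choose a most frequent color of each piece as its *base color*. For every other color $a'$ with $n_{a'}(X)>0$, create the atoms $(u,a')$ for $u\in X$. They form a *bundle* of *capacity* $n_{a'}(X)$. The *kind* of these atoms is $(C,a,a')$, where $C$ is the cell of $X$ and $a$ is its base color.

A set of atoms is *admissible* if it exceeds the capacity of no bundle. For kinds $\alpha=(C,a,a')$ and $\beta=(C',b,b')$, put
$$\Delta_{\alpha\beta}=(\mathbf e_{a'}-\mathbf e_a)^{\mathsf T}M(\mathbf e_{b'}-\mathbf e_b).$$
For sets of atoms $U$ and $Y$, let $e(U,Y)$ count the pairs in $U\times Y$ with adjacent owners. Set $s=(128\mu+64)t$.

**Lemma 12.** *Suppose the guess is correct, $C\ne C'$, and $\Delta_{\alpha\beta}\ne0$. Let $U,U'$ be admissible sets of $s$ atoms of kind $\alpha$, and let $Y,Y'$ be admissible sets of $s$ atoms of kind $\beta$. Then*
$$|e(U,Y)-e(U,Y')-e(U',Y)+e(U',Y')|\le s^2/8.$$

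*Proof.* Let $E$ be the expression inside the absolute value. Choose a set $\widehat U$ of vertices that have color $a$ under $f$, with as many vertices in each piece as $U$ has atoms there. This is possible because $U$ is admissible and base colors are most frequent. Likewise choose $\widehat U'$ of color $a'$ for $U'$, $\widehat Y$ of color $b$ for $Y$, and $\widehat Y'$ of color $b'$ for $Y'$.

Let $\widehat E$ be the corresponding expression for these four sets of vertices. Replacing one side of a term by its counterpart changes that term by at most $ts$. Hence $|E-\widehat E|\le8ts$.

Swap the colors of $\widehat U$ and $\widehat U'$, and at the same time those of $\widehat Y$ and $\widehat Y'$. This preserves the number of vertices of each color in each cell. In the first sum of (3) the thresholds $\lambda$ cancel, so by (4) that sum is at most $16\mu ts$. The quadratic term equals $\Delta_{\alpha\beta}\widehat E$.

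Since $f$ is optimal, $\Delta_{\alpha\beta}\widehat E\ge-16\mu ts$. As $|\Delta_{\alpha\beta}|\ge1$, we obtain
$$\mathrm{sgn}(\Delta_{\alpha\beta})\,E\ge-(16\mu+8)ts=-s^2/8.$$
Repeating the argument with $U$ and $U'$ interchanged gives the same bound for $-E$. ∎

**Building a link system.** Consider each unordered pair of kinds $\alpha,\beta$ in distinct close cells with $\Delta_{\alpha\beta}\ne0$. We divide their atoms into groups and give each pair of groups a type.

If one of the two kinds has no admissible set of size $s$, use one group for each kind and the near type. Otherwise fix such sets $U_0$ and $Y_0$. Group the atoms $x$ of kind $\alpha$ by $\lfloor4e(\{x\},Y_0)/s\rfloor$, and the atoms $y$ of kind $\beta$ by $\lfloor4e(U_0,\{y\})/s\rfloor$.

For groups numbered $i$ and $j$, define the interval
$$I_{ij}=\frac{i+j}4-\frac{e(U_0,Y_0)}{s^2}+\Big[-\frac18,\frac58\Big].$$
If the guess is correct, Lemma 12 shows that $e(U,Y)/s^2\in I_{ij}$ for all admissible $s$-sets $U$ and $Y$ from these two groups. The interval has length $3/4$, so it misses 0 or 1. Use the near type if it misses 1, and the far type otherwise.

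Create links according to these types, and no other links. Within each kind, let the classes be the common refinement of its $O(1)$ groupings. This gives a link system with $k=O(1)$. For the correct guess:
$$\text{no two classes contain admissible $s$-sets that are completely linked to each other.}\tag{5}$$

A *selection* is an admissible set of atoms with distinct owners. Its *profile* records how many atoms it takes from each bundle and from each class. There are $n^{O(P)}$ profiles. Colorings with the guessed counts correspond to selections that fill every bundle to capacity, where unselected vertices receive their base color.

Apply (3) with the base coloring in place of $f$. The cost of a selection is then a constant, plus a weight for each selected atom, plus $A_{\pi(x)\pi(y)}\Delta_{\alpha\beta}$ for each selected pair $x,y$ of kinds $\alpha,\beta$. For a fixed pair of classes, this last term behaves as follows.

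- For the near type, it is $\Delta_{\alpha\beta}$ on links and 0 elsewhere.
- For the far type, it is the constant $\Delta_{\alpha\beta}$, plus $-\Delta_{\alpha\beta}$ on links.
- For all other pairs of classes, it is constant.

Thus the cost is a known function of the profile, plus a sum of weights of the selected atoms and of the links between them. It suffices to minimize this sum for each profile.

**Separators of small rank.** The *rank* of a set $Z$ of atoms is the largest size of an admissible subset of $Z$. It equals the sum, over all bundles $B$, of the minimum of $|Z\cap B|$ and the capacity of $B$. Rank is subadditive.

**Lemma 13.** *Suppose the guess is correct. Let $\mathcal W$ be a family of wedges with no more than $r$ pairwise independent members. We can find in polynomial time a set of rank $O(rs)$ that contains an atom of every wedge of $\mathcal W$.*

*Proof.* Collect wedges greedily. Call a bundle *full* once the number of collected atoms in it is at least its capacity. While some wedge of $\mathcal W$ avoids all collected atoms and all full bundles, collect it.

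Suppose we collect $p$ wedges, and let $Z_0$ be their set of atoms. Let $Z$ be the union of $Z_0$ and the full bundles. Then $Z$ meets every wedge of $\mathcal W$ and has rank at most $|Z_0|\le4p$.

The set $Z_0$ exceeds each capacity by at most 3, so it is a union of four admissible sets. By (5), the links of $Z_0$ between any two classes contain no $K_{4s,4s}$. Each class is linked to $O(1)$ classes, so Theorem 10 shows that $Z_0$ spans $O(sp)$ links.

The collected wedges have disjoint sets of atoms, so only $O(sp)$ pairs of them are not independent. By Turán's theorem, $\Omega(p/s)$ of them are pairwise independent. Hence $p=O(rs)$. ∎

*Proof of Lemma 11.* For each guess, we recursively compute a minimum-weight selection for every profile.

Suppose the current system has $m>250k^2$ links. Run the narrowing process, using the greedy procedure of Lemma 13 in step 2, for all $2^h$ sequences of children. For the correct guess, some run satisfies Lemma 7(b) and deletes a set $Z$ of rank $O(hrs)=O(tR^2\log^2n)$. Both properties can be checked in polynomial time. Use any such run, and abandon the guess if there is none. If $m\le250k^2$, let $Z$ consist of the ends of all links instead.

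Enumerate the selections contained in $Z$. There are $n^{O(tR^2\log^2n)}$ of them. For each one, delete $Z$ and all other atoms of the selected owners. Add the weight of each link from a selected atom to a remaining atom to the weight of that remaining atom.

Solve the remaining components recursively, and single vertices directly. Combine their tables one at a time by trying all pairs of profiles, discarding sums that exceed a capacity. This takes time $n^{O(P)}$.

The recursion has depth $O(\log n)$. So the total time over all guesses is $n^{O(P+tR^2\log^3n)}$. Every guess that is not abandoned yields a feasible coloring with its true cost, and the correct guess yields an optimal one. ∎

*Proof of Theorem 3.* Apply Observation 4 and try all colorings of $S$. Move the costs of edges leaving $S$ into the vertex costs. Use Lemma 11 to solve each component of $G-S$ for each of the polynomially many vectors of color counts. Combine the results by dynamic programming over these vectors. The time is
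$$2^{\widetilde O(n/R+(n/t)^2+tR^2)}.$$
Take $R=\lceil n^{1/7}\rceil$ and $t=\lceil n^{4/7}\rceil$. ∎

### 5.2 Mixing finite and infinite costs

Theorem 1 concerns matrices with entries in $\{0,\infty\}$, and Theorem 3 concerns finite matrices. Allowing both kinds of entries changes the complexity.

**Theorem 14.** *Assume SH. There is a symmetric matrix $M$ with entries in $\{-1,0,1,\infty\}$ such that Col($M$) has no subexponential algorithm in unit disk graphs, even without size constraints and with a representation given.*

*Proof.* We reduce from Max Cut in a multigraph $F$ with vertex set $[N]$. The standard reduction to this problem from 3-Sat, through Not-All-Equal-3-Sat, has linear size.

Place points $u_1,u_1',\dots,u_N,u_N'$ in this order, equally spaced on a segment of length 1. For any run of consecutive points, there is a point whose neighbors on the segment are exactly that run. Add such a point $g_i$ for each run $u_i,u_i'$. For each edge $ij$ of $F$ with $i<j$, add such a point $z$ for the run from $u_i'$ to $u_j$.

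A color consists of one of the four sorts $u,u',g,z$ and a sign $\pm1$. Large vertex costs force every point to use its own sort. The nonzero entries of $M$ are as follows.

- Between sort $g$ and sort $u$ or $u'$, the cost is $\infty$ if the signs differ.
- Between sorts $z$ and $u$, the cost is the product of the signs.
- Between sorts $z$ and $u'$, the cost is minus the product of the signs.

In a coloring of finite cost, $u_i$ and $u_i'$ have a common sign $x_i$. If the point of an edge $ij$ has sign $\zeta$, its edge costs telescope to $\zeta(x_j-x_i)$. The best choice of $\zeta$ gives $-2$ if $x_i\ne x_j$, and 0 otherwise. So the optimum is $-2$ times the size of a maximum cut of $F$. There are $3N+|E(F)|$ points. ∎

## 6 Conclusion and open problems

We close with three questions that our methods leave open.

**The exponent for Max Cut.** We do not know whether $6/7$ is optimal in Theorem 3. Charging 1 for each violated constraint in Section 4.1 shows that, under SH, some finite matrices need exponent at least $2/3$. For Simple Max Cut itself, the reduction of [5] gives only $1/2$; see [9].

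**Algorithms without a representation.** Corollary 9 has exponent $3/4$ instead of $2/3$. Closing this gap would follow from a way to compute a function as in Lemma 6 from the graph alone.

**A finer classification.** Every $H$ is subexponential in unit disk graphs, but the optimal exponent depends on $H$. Which graphs $H$ allow time $2^{\widetilde O(\sqrt n)}$? For disk graphs, the threshold in terms of $\mathrm{mrc}(H)$ is now known, but a classification of the individual graphs $H$ is not.

## References

[1] M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. C. van der Zanden. A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs. *SIAM J. Comput.* 49, 2020.

[2] É. Bonnet, P. Rzążewski. Optimality program in segment and string graphs. *Algorithmica* 81, 2019.

[3] T. M. Chan, S. Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. *SODA* 2023. arXiv:2112.14829.

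[4] M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.

[5] J. Díaz, M. Kamiński. Max-Cut and Max-Bisection are NP-hard on unit disk graphs. *Theoret. Comput. Sci.* 377, 2007.

[6] H. Enomoto, M. S. Miyauchi. Embedding graphs into a three page book with $O(m\log n)$ crossings of edges over the spine. *SIAM J. Discrete Math.* 12, 1999.

[7] D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.

[8] D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 1985.

[9] S. Kisfaludi-Bak, K. Okrasa, P. Rzążewski. Computing list homomorphisms in geometric intersection graphs. arXiv:2202.08896, 2022.

[10] M. Marin, R. Watrigant. Small independent sets versus small separator in geometric intersection graphs. arXiv:2604.26533, 2026.

[11] MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650, 2026.

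[12] A. Nikabadi, P. Rzążewski. Induced packing treewidth. arXiv:2607.07595, 2026.

[13] K. Okrasa, P. Rzążewski. Subexponential algorithms for variants of the homomorphism problem in string graphs. *J. Comput. Syst. Sci.* 109, 2020.

[14] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[15] M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. *SOSA* 2021.

[16] R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
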